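\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{A short proof of the Smoluchowski-Kramers limit\\ with arbitrary state-dependent friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hottovy, McDaniel, Volpe and Wehr identified the small-mass limit of Langevin equations whose friction and noise matrices depend on position. We give a short, self-contained proof of their theorem under their hypotheses: the friction is only $C^1$ and need not be symmetric, and the noise may be degenerate. The proof rests on the It\^o differential of the outer product of the momentum with itself. Its trace supplies both of the velocity estimates we need, and testing it against polynomials identifies the noise-induced drift. No general theory of convergence of stochastic integrals is used. The argument also extends to particles that are not confined to a compact set.
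\end{abstract}

\section{Introduction}

Let $\U\subset\R^d$ be open and let $W$ be a $k$-dimensional Wiener process. A particle of mass $m$ in $\U$, subject to a force $F:\U\to\R^d$, friction $\gamma:\U\to\R^{d\times d}$ and noise $\sigma:\U\to\R^{d\times k}$, obeys the stochastic differential equation (SDE)
\begin{equation}\label{eq:langevin}
\left\{
\begin{aligned}
dx^m_t&=v^m_t\,dt, & x^m_0&=x_0,\\
m\,dv^m_t&=\big[F(x^m_t)-\gamma(x^m_t)v^m_t\big]\,dt+\sigma(x^m_t)\,dW_t,\quad & v^m_0&=v_0.
\end{aligned}
\right.
\end{equation}
Hottovy, McDaniel, Volpe and Wehr \cite{HMVW} proved that, as $m\to0$, the position converges in $L^2$, uniformly on $[0,T]$, to the solution of the It\^o equation
\begin{equation}\label{eq:limit}
dx_t=b(x_t)\,dt+h(x_t)\,dW_t,\qquad b=\gamma^{-1}F+S,\qquad h=\gamma^{-1}\sigma,
\end{equation}
started at $x_0$. The \emph{noise-induced drift} $S$ is defined through a Lyapunov equation:
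\begin{equation}\label{eq:S}
S_i=\partial_l(\gamma^{-1})_{ij}\,J_{jl},\qquad \gamma J+J\gamma^*=\sigma\sigma^*.
\end{equation}
Here $^*$ is the transpose and repeated indices are summed. Our purpose is to give a simpler proof of this result, which is restated below as Theorem~\ref{thm:main}.

The approximation goes back to Smoluchowski \cite{Smol} and Kramers \cite{Kramers}. Constant friction is treated in \cite{Nelson,Freidlin}, and variable friction, mainly in one dimension, in \cite{Sancho}. The proof in \cite{HMVW} estimates the momentum with a specially constructed comparison function, rewrites (\ref{eq:langevin}) as an equation with $d^2$ additional semimartingale integrators, and applies a limit theorem of Kurtz and Protter \cite{KP}. The confinement hypothesis of \cite{HMVW} was removed in \cite{HHV} for $\gamma\in C^2$. Later proofs obtain rates of convergence from further moment estimates and Gronwall's inequality \cite{BHVW,BW,LJW}. Other approaches use averaging over short time intervals \cite{SLW} or Poisson equations \cite{XZ,LXYZ}, and Blassel \cite{Blassel} gives a direct derivation for smooth equilibrium dynamics from hypocoercive estimates. The Gronwall arguments need a Lipschitz drift, and therefore more regularity than \cite{HMVW} assumes: when $\gamma$ is $C^1$, the drift $S$ is merely continuous.

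The proof given here works at that regularity. It starts from two identities used in \cite{HMVW}, for $d(pp^*)$ and $d(\gamma^{-1}p)$, where $p=mv^m$ is the momentum, and it makes two simplifications. First, the trace of the identity for $d(pp^*)$ bounds the time integral of the kinetic energy and, by a last-exit argument, the supremum of the momentum. No higher velocity moments are needed. Second, we show directly that $mv^m(v^m)^*$ averages to $J$ against every continuous function of position. The energy bound reduces this statement to polynomials, for which it is one integration by parts. It follows that $x^m$ solves (\ref{eq:limit}) itself up to a small additive error, and a short compactness argument ends the proof.

The individual tools are not new. Integrating by parts against $d(pp^*)$ with a smooth coefficient is a form of the corrector method \cite{PS}, and is done for this problem in \cite{BHVW,BW}. Deducing convergence in probability from tightness and pathwise uniqueness is the method of \cite{KN,GK}, and compactness is used for a small-mass limit in \cite{CX}. We identify the limiting It\^o integral by computing a quadratic variation, as in \cite{HS}.

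Section~\ref{sec:main} contains the statement and complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:unconfined} removes the confinement hypothesis, and Section~\ref{sec:1d} specializes to one dimension.

\section{Smoluchowski-Kramers approximation}\label{sec:main}

We work on a filtered probability space satisfying the usual conditions. We write $|\cdot|$ for the Euclidean norm of a vector or matrix and $\|f\|=\sup_{0\le t\le T}|f_t|$ for the norm of a path. We take $0<m\le1$, and $C$ denotes constants independent of $m$. The hypotheses are those of \cite{HMVW}.

\begin{assumption}\label{a:coeff}
The functions $F,\gamma,\sigma$ are $C^1$, and there is $c>0$ such that $y\cdot\gamma(x)y\ge c|y|^2$ for all $x\in\U$ and $y\in\R^d$.
\end{assumption}

\begin{assumption}\label{a:unique}
Equation (\ref{eq:langevin}), for each $m$, and equation (\ref{eq:limit}) have unique solutions on $[0,T]$.
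\end{assumption}

\begin{assumption}\label{a:compact}
There is a compact set $\K\subset\U$ such that, for every $m$, almost surely $x^m_t\in\K$ for all $t\in[0,T]$.
\end{assumption}

Uniqueness means pathwise uniqueness: on any filtered probability space, two solutions with the given initial condition and the same Wiener process coincide. As in the proof in \cite{HMVW}, the set $\K$ is not random.

Let $L(x)$ be the linear map $B\mapsto\gamma(x)B+B\gamma(x)^*$ on $d\times d$ matrices. Applying Assumption~\ref{a:coeff} to the columns and to the rows of $B$ gives $\operatorname{tr}(B^*LB)\ge2c|B|^2$. Hence $L(x)$ is invertible, and its inverse is continuous in $x$. In particular $J=L^{-1}(\sigma\sigma^*)$, $b$ and $h$ are continuous.

\begin{theorem}[\cite{HMVW}]\label{thm:main}
Under Assumptions \ref{a:coeff}--\ref{a:compact}, with $(x_0,v_0)$ independent of $m$, the solutions of (\ref{eq:langevin}) and (\ref{eq:limit}) satisfy
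\[
\lim_{m\to0}E\Big[\sup_{0\le t\le T}|x^m_t-x_t|^2\Big]=0 .
\]
\end{theorem}

The proof uses only the Weierstrass approximation theorem and textbook stochastic calculus \cite{KS}: It\^o's formula, the Doob and Burkholder-Davis-Gundy (BDG) inequalities, L\'evy's characterization of the Wiener process, and Kolmogorov's tightness criterion. The criterion says that continuous processes starting at $0$ and satisfying $E|Y_t-Y_s|^4\le C|t-s|^2$ with a common $C$ have relatively compact laws on path space.

\subsection{Convergence of approximate solutions}

We begin with a stability property of (\ref{eq:limit}). It is a standard consequence of pathwise uniqueness \cite{KN,GK,KP}, and we include a full proof.

\begin{lemma}\label{lem:stab}
Let $y^m$ be continuous adapted processes with values in a compact set $\K\subset\U$, such that
\begin{equation}\label{eq:approx}
y^m_t=x_0+\int_0^tb(y^m_s)\,ds+\int_0^th(y^m_s)\,dW_s+R^m_t ,
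\end{equation}
where $\|R^m\|\to0$ in probability as $m\to0$. Under Assumptions \ref{a:coeff} and \ref{a:unique}, $\|y^m-x\|\to0$ in probability.
\end{lemma}

\begin{proof}
It suffices to prove the conclusion along some subsequence of any given sequence $m\to0$. Put
\[
a=\begin{pmatrix}h\\ I_k\end{pmatrix},\qquad
Y^m_t=\int_0^ta(y^m_s)\,dW_s=\begin{pmatrix}Z^m_t\\ W_t\end{pmatrix}.
\]
Since $b$ and $h$ are bounded on $\K$, the first integral in (\ref{eq:approx}) is Lipschitz in $t$ uniformly in $m$, and BDG gives $E|Y^m_t-Y^m_s|^4\le C|t-s|^2$. So $Y^m$ and $y^m$ are tight, and along a subsequence $(y^m,Y^m,x)$ converges in law to a triple $(\bar y,\bar Y,\bar x)$. Give this triple the usual augmentation of its natural filtration, and write $\bar Z,\bar W$ for the two blocks of $\bar Y$. The path $\bar y$ stays in $\K$, and (\ref{eq:approx}) yields $\bar y_t=x_0+\int_0^tb(\bar y_s)\,ds+\bar Z_t$.

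Let $V$ be either of the martingales $Y^m$ and $Y^m(Y^m)^*-\int_0^\cdot aa^*(y^m_s)\,ds$. If $s<t$ and $\psi$ is a bounded continuous function of the triple restricted to $[0,s]$, then $E[(V_t-V_s)\psi]=0$. The variable under the expectation is a continuous function of the triple and is bounded in $L^2$ uniformly in $m$, so this identity passes to the limit. Thus $\bar Y$ is a martingale with covariation matrix $\int_0^taa^*(\bar y_s)\,ds$. By L\'evy's characterization, $\bar W$ is a Wiener process for the joint filtration. Moreover,
\[
\bar Z_t-\int_0^th(\bar y_s)\,d\bar W_s=\int_0^t\big(I_d,\,-h(\bar y_s)\big)\,d\bar Y_s=0 ,
\]
because $(I_d,-h)\,a=0$ makes the quadratic variation of the last integral vanish.

Hence $\bar y$ solves (\ref{eq:limit}) driven by $\bar W$. So does $\bar x$, since $(\bar x,\bar W)$ has the law of $(x,W)$ and the It\^o integral is the limit in probability of its Riemann sums. By uniqueness $\bar y=\bar x$. Therefore $\|y^m-x\|\to0$ in law, and so in probability.
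\end{proof}

\subsection{Bounds on the momentum}

From now on the coefficients are evaluated at $x^m_t$, and we write
\[
v=v^m,\qquad p=mv,\qquad Q=mvv^*,\qquad\text{so that}\quad |Q|=m|v|^2=|p|^2/m .
\]
Since $dp=(F-\gamma v)\,dt+\sigma\,dW$ and $\sigma\sigma^*=LJ$, It\^o's formula gives
\begin{equation}\label{eq:key}
d(pp^*)=-L(Q-J)\,dt+dN+dN^*,\qquad dN=p\,(F\,dt+\sigma\,dW)^* .
\end{equation}

\begin{lemma}\label{lem:energy}
Under the hypotheses of Theorem~\ref{thm:main}, $E\int_0^T|Q_t|\,dt\le C$ and $E\|p\|^2\le C\sqrt m$.
\end{lemma}

\begin{proof}
The trace of (\ref{eq:key}) is
\[
d|p|^2=\Big(|\sigma|^2+2p\cdot F-\frac2m\,p\cdot\gamma p\Big)dt+dM,\qquad M_t=2\int_0^tp\cdot\sigma\,dW .
\]
Let $A=\sup_\K(|\sigma|^2+|F|^2/c)$. Since $2p\cdot F\le c|p|^2/m+m|F|^2/c$, almost surely
\begin{equation}\label{eq:energy}
|p_t|^2\le|p_s|^2+\int_s^t\big(A-c|Q_r|\big)\,dr+M_t-M_s\qquad\text{for all }0\le s\le t\le T.
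\end{equation}
Taking $s=0$ shows that the local martingale $M$ is bounded below, so $EM_T\le0$ by Fatou's lemma. Hence $c\,E\int_0^T|Q|\,dt\le|p_0|^2+AT$, which is the first bound. It implies $E\int_0^T|p|^2\,dt\le Cm$, and then $E\|M\|^2\le Cm$ by Doob's inequality.

Now set $\ell=|p_0|^2+Am/c\le Cm$. Given $t$, let $s$ be the last time in $[0,t]$ at which $|p_s|^2\le\ell$. On $(s,t]$ the integrand in (\ref{eq:energy}) is negative, so $|p_t|^2\le\ell+2\|M\|$. Taking the supremum over $t$ and then the expectation gives the second bound.
\end{proof}

\subsection{Integration by parts}

\begin{lemma}\label{lem:average}
Under the hypotheses of Theorem~\ref{thm:main}, for every continuous $g:\K\to\R$,
\[
\Big\|\int_0^\cdot g\,(Q-J)\,ds\Big\|\to0\quad\text{in probability as }m\to0 .
\]
\end{lemma}

\begin{proof}
Each entry of $g\,(Q-J)$ is a linear combination of the entries of $L(Q-J)$, with coefficients that are continuous on $\K$. It is therefore enough to prove that $\|G^m(g)\|\to0$ in probability for every continuous $g$, where
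\[
G^m_t(g)=\int_0^tg\,L(Q-J)\,ds .
\]
This expression is linear in $g$, and $E\|G^m(g)\|\le C\sup_\K|g|$ by Lemma~\ref{lem:energy}. By the Weierstrass theorem we may thus assume that $g$ is a polynomial. Then $g(x^m_t)$ is $C^1$ in $t$, with derivative $\nabla g\cdot p/m$. Multiplying (\ref{eq:key}) by $g$ and integrating by parts gives
\[
G^m_t(g)=-\big[g\,pp^*\big]_0^t+\int_0^t(\nabla g\cdot p)\,Q\,ds+\int_0^tg\,(dN+dN^*).
\]
The first two terms are bounded by $C\|p\|^2+C\|p\|\int_0^T|Q|\,ds$, which tends to zero in probability by Lemma~\ref{lem:energy}. By the Cauchy-Schwarz and Doob inequalities, the supremum of the third term has second moment at most $C\,E\int_0^T|p|^2\,ds\le Cm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The path $\gamma^{-1}(x^m_t)$ is $C^1$ in $t$, so the product rule gives
\[
d(\gamma^{-1}p)_i=\partial_l(\gamma^{-1})_{ij}\,Q_{jl}\,dt+\big(\gamma^{-1}F\,dt-dx^m+h\,dW\big)_i .
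\]
By (\ref{eq:S}), this says that $y^m=x^m$ satisfies (\ref{eq:approx}) with
\begin{equation}\label{eq:R}
(R^m_t)_i=-\big[(\gamma^{-1}p)_i\big]_0^t+\int_0^t\partial_l(\gamma^{-1})_{ij}\,(Q-J)_{jl}\,ds .
\end{equation}
Lemmas \ref{lem:energy} and \ref{lem:average} show that $\|R^m\|\to0$ in probability, so $\|x^m-x\|\to0$ in probability by Lemma~\ref{lem:stab}. Since $\K$ is closed, $x$ also stays in $\K$. Thus $\|x^m-x\|\le\operatorname{diam}\K$, and bounded convergence gives the theorem.
\end{proof}

\begin{remark}
The proof uses only the continuity of $F$ and $\sigma$. The initial velocity may also be random and depend on $m$, provided it is measurable at time $0$ and $E[m|v_0|^2]\le C$. Indeed, it enters only through the bound $E|p_0|^2\le Cm$.
\end{remark}

\section{Unconfined particles}\label{sec:unconfined}

Assumption~\ref{a:compact} is restrictive. It fails already for constant coefficients on $\R^d$ with $\sigma\ne0$, where $x^m_T$ is a nonconstant Gaussian vector. The argument above extends to such cases by stopping.

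Say that (\ref{eq:limit}) has \emph{local uniqueness} if, on any filtered probability space, a solution defined up to a stopping time agrees until that time with any solution on $[0,T]$ that starts at $x_0$ and has the same Wiener process. This is automatic when $\gamma\in C^2$, since $b$ and $h$ are then locally Lipschitz. For such $\gamma$, part (a) below is contained in \cite{HHV}. For smoother coefficients, $L^q$ convergence as in part (b) is known with rates \cite{BW}.

\begin{theorem}\label{thm:unconfined}
Suppose that Assumptions \ref{a:coeff} and \ref{a:unique} hold and that (\ref{eq:limit}) has local uniqueness.
\begin{enumerate}
\item[(a)] As $m\to0$, $\|x^m-x\|\to0$ in probability.
\item[(b)] If $\U=\R^d$ and $F$, $\sigma$, $\nabla\gamma$ are bounded, then $E\|x^m-x\|^q\to0$ for every $q\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take a compact set $\K\subset\U$ with $x_0$ in its interior. Let $\tau_m$ be the minimum of $T$ and the first time $x^m$ hits $\partial\K$. The proofs of Lemmas \ref{lem:energy} and \ref{lem:average} apply unchanged on $[0,\tau_m]$. Hence $y^m_t=x^m_{t\wedge\tau_m}$ satisfies (\ref{eq:approx}) with $b$ and $h$ multiplied by $1_{\{s<\tau_m\}}$, and with a remainder that tends to zero uniformly, in probability.

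In the proof of Lemma~\ref{lem:stab}, insert this factor into $b$ and $h$, and adjoin the process $t\wedge\tau_m$ to the triple. This process is tight, and its limit has the form $t\wedge\bar\tau$, where $\bar\tau$ is a stopping time of the limiting filtration. For continuous $f$, the integral $\int_0^{t\wedge\tau}f(y_s)\,ds$ is continuous in $(y,\tau)$. The same proof therefore shows that $\bar y$ solves (\ref{eq:limit}) up to $\bar\tau$. Local uniqueness gives $\bar y=\bar x$ on $[0,\bar\tau]$, so
\[
\Delta_m=\sup_{t\le\tau_m}|x^m_t-x_t|\to0\quad\text{in probability.}
\]
Let $\rho$ be the distance from $x([0,T])$ to $\partial\K$. If $\Delta_m<\rho$, then $\tau_m=T$. Thus, for every $\epsilon>0$,
\[
\limsup_{m\to0}P\big(\|x^m-x\|>\epsilon\big)\le P(\rho=0).
\]
The right side tends to zero as $\K$ increases through a compact exhaustion of $\U$.

(b) Now (\ref{eq:energy}) holds with $A=\sup_{\R^d}(|\sigma|^2+|F|^2/c)$. Put $H=\int_0^T|Q|\,dt$. Then $cH\le C+M_T$ and $\langle M\rangle_T\le4AmH$. When $4Am\le c$, it follows that
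\[
E\,e^{cH/2}\le e^C\,E\,e^{M_T-\langle M\rangle_T/2}\le e^C .
\]
So each moment of $H$ is bounded uniformly for small $m$. By BDG the same holds for $\|M\|$, and hence for $\|p\|$, since $\|p\|^2\le\ell+2\|M\|$. The functions $\gamma^{-1}$, $\nabla\gamma^{-1}$, $J$, $b$ and $h$ are bounded, so (\ref{eq:R}) gives $\|R^m\|\le C(1+\|p\|+H)$. By (\ref{eq:limit}), (\ref{eq:approx}) and BDG, each moment of $\|x^m-x\|$ is bounded uniformly for small $m$. The claim follows from (a) by uniform integrability.
\end{proof}

\section{One dimension}\label{sec:1d}

Let $d=k=1$ and $\U=\R$, and suppose that Assumption~\ref{a:coeff} holds with $F,\gamma,\sigma$ and their derivatives bounded. Then $J=\sigma^2/(2\gamma)$, and the limiting equation is
\[
dx_t=\Big(\frac F\gamma-\frac{\gamma'\sigma^2}{2\gamma^3}\Big)(x_t)\,dt+\frac\sigma\gamma(x_t)\,dW_t .
\]
Although its drift is only continuous, existence and local uniqueness hold. To see this, let $\Gamma$ be a primitive of $\gamma$. By It\^o's formula the equation is equivalent to
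\[
dz_t=F(\Gamma^{-1}(z_t))\,dt+\sigma(\Gamma^{-1}(z_t))\,dW_t,\qquad z_t=\Gamma(x_t),
\]
whose coefficients are Lipschitz. The coefficients of (\ref{eq:langevin}) are locally Lipschitz with linear growth, so Assumption~\ref{a:unique} holds. Theorem~\ref{thm:unconfined} then gives convergence in every $L^q$, where \cite{HMVW} states convergence in probability.

If $\sigma^2=2k_B\Theta\,\gamma$ for a constant temperature $\Theta$, then $J=k_B\Theta$. In this case Lemma~\ref{lem:average} expresses equipartition of the kinetic energy, and $S=D'$, where $D=k_B\Theta/\gamma$ is the diffusion coefficient.

\section{Conclusion}

The theorem of \cite{HMVW} follows from the identity (\ref{eq:key}), the product rule and a standard compactness argument. The trace of (\ref{eq:key}) replaces the separate velocity estimates of the original proof. Polynomial approximation removes the kinetic term before the limit is taken, without a second derivative of the friction. The only integrators that remain are $dt$ and $dW$, so the auxiliary semimartingales, the control of their variation and the Kurtz-Protter theorem are no longer needed.

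\end{document}
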